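\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\AD}{A_{\mathrm D}}
\newcommand{\uD}{u_{\mathrm D}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Self-adjoint fractional Laplacians on domains]{On Self-adjoint Realizations of Restricted Fractional Laplacians of Arbitrary Order on Bounded Domains}
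\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the extension theory of the restricted fractional Laplacian $(-\Delta)^a$ for every $a>0$ and in every dimension. On a bounded Lipschitz domain the operator defined on test functions is essentially self-adjoint exactly when $a\le\frac12$. For $a>\frac12$ its closure and its Friedrichs extension are characterized by rates of decay at the boundary. On smooth domains we prove a Green identity involving $2\lceil a-\frac12\rceil$ weighted traces and obtain a boundary triplet, and hence all self-adjoint realizations, for every $a>\frac12$. For $a\in(\frac12,1)$ we also construct a boundary triplet in a space of functions on the boundary of an arbitrary bounded Lipschitz domain. This extends a theorem of Behrndt, Holzmann, and Mugnolo, who treated intervals and $a\in(\frac12,1)$.
\end{abstract}

\maketitle

\section{Introduction}

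On $\R^n$ the fractional Laplacian $P=(-\Delta)^a$, $a>0$, is the Fourier multiplier with symbol $|\xi|^{2a}$. On a bounded domain $\Omega\subset\R^n$ several inequivalent operators carry this name. We consider the \emph{restricted} fractional Laplacian, which extends $u\in L^2(\Omega)$ by zero, applies $P$, and restricts the resulting distribution to $\Omega$. The exterior condition need not single out a self-adjoint operator, since the homogeneous equation may have square integrable solutions that are singular at $\partial\Omega$. One is thus led to ask when boundary conditions are needed, and which ones are self-adjoint.

For an interval and $a\in(\frac12,1)$ this was answered by Behrndt, Holzmann, and Mugnolo \cite[Theorem~4.2]{BHM25}. They showed that the boundary values of $d^{1-a}u$ and of its derivative, where $d=\dist(\cdot,\partial\Omega)$, form a boundary triplet for the maximal operator. Higher dimensions and the powers $a\le\frac12$ and $a>1$ are not covered there, and further traces are expected to be necessary for $a>1$.

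The objective of the present paper is to remove the restrictions on the power and on the dimension. Throughout we set
\begin{equation}\label{m}
 m=\lceil a-\tfrac12\rceil\in\N_0,\qquad \mu=a-m\in(-\tfrac12,\tfrac12].
\end{equation}
Our first main result, Theorem~\ref{thmA}, holds on every bounded Lipschitz domain. The minimal operator is self-adjoint if and only if $a\le\frac12$. For $a>\frac12$ the Dirichlet and the minimal realization are the restrictions of the maximal one by the conditions
\[
 u=o(d^{a-1})\qquad\text{and}\qquad u=o(d^{a+m-1}),
\]
respectively, both understood in quadratic mean near $\partial\Omega$. The second main result, Theorem~\ref{thmB}, provides for smooth $\Omega$ and all $a>\frac12$ a boundary triplet in $L^2(\partial\Omega)^m$. It is built from the first $2m$ coefficients in the expansion
\begin{equation}\label{expansion}
 u\sim\sum_{j\ge0}(\gamma_ju)\,\frac{d^{\mu+j}}{\Gamma(\mu+j+1)}.
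\end{equation}
On an interval the defect numbers are therefore $2m$. The triplet from \cite{BHM25} remains valid for $\frac12<a\le\frac32$, and additional traces enter only for $a>\frac32$; see Corollary~\ref{interval}. The third main result, Theorem~\ref{thmC}, gives a boundary triplet for $a\in(\frac12,1)$ on every bounded Lipschitz domain. Here the weight $d^a$ is replaced by a fixed positive function $\varrho$ in the Dirichlet domain, and the surface measure by a measure determined by $\varrho$. For Lipschitz domains and $a\ge1$ we obtain the decay conditions above, but do not represent the boundary data by functions on $\partial\Omega$.

Let us relate this to earlier work. On smooth domains we rely on Grubb's regularity and trace theory \cite{G15}. It builds on work of H\"ormander and of Vishik and Eskin \cite{E81}, and it already implies essential self-adjointness for smooth $\Omega$ and $a\le\frac12$. Green's formula with two traces is due to Grubb \cite{G18,G20}, and higher weighted traces were used as Dirichlet data in \cite{G15} and, on balls, in \cite{AJS18}. For Lipschitz domains and $0<a<1$, solutions of the Dirichlet problem were shown to have Besov regularity of order $a+\frac12$ for suitable data in \cite{BN23,BLN24}, by Savar\'e's method of translations along a cone \cite{S98}. By interpolation, \cite{BLN24} yields the case $a<\frac12$ of Theorem~\ref{thmA}, but not the endpoint $a=\frac12$. Also for $0<a<1$, Colombo, Fern\'andez-Real, and Ros-Oton \cite{CFR26} recently proved two-sided square estimates for the Green function on surfaces parallel to a Lipschitz boundary; see also \cite{MY26}. The extension theory of the Laplacian on nonsmooth domains was developed in \cite{GM11,BM14}. We are not aware of a description of the self-adjoint realizations for noninteger $a>\frac12$ other than \cite{BHM25}.

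In Section~\ref{sec2} we recall the abstract tools. Section~\ref{sec3} contains the function spaces and a local regularity result for all $a>0$. As in \cite{S98} we translate along a cone, but instead of estimating difference quotients we apply the Lax--Phillips representation theorem to the group of translations. This reduces the problem to the truncation of a function of one variable and replaces the Wiener--Hopf factorization of the smooth theory. The main results are proved in Section~\ref{sec4}.

\subsection*{Notations}
Unless more is assumed, $\Omega\subset\R^n$, $n\ge1$, is a bounded Lipschitz domain, that is, a bounded interval if $n=1$. Elements of $L^2(\Omega)$ are identified with their extensions by zero. Scalar products and Sobolev dualities are written as $(\cdot,\cdot)$, and operator domains carry the graph norm. We put $\widehat u(\xi)=\int e^{-\ii x\cdot\xi}u(x)\,dx$ and $U_hu=u(\cdot-h)$. For a function $\eta$ on $\R^n$ we let $\eta^\pm_\eps=\eps^{-n}\eta(\pm\,\cdot/\eps)$ and $\eta_\eps=\eta_\eps^+$. The $L^2$-norm on $\Omega_\eps=\{x\in\Omega:d(x)<\eps\}$ is $\|\cdot\|_{\Omega_\eps}$, and for $\kappa>-\frac12$
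\[
 u=o(d^\kappa)\quad\text{means}\quad \|u\|_{\Omega_\eps}=o(\eps^{\kappa+1/2})\ \text{ as }\eps\searrow0 .
\]
The notation $u=O(d^\kappa)$ is defined in the same way.

\section{Boundary triplets and Weyl functions}\label{sec2}

Let $S$ be a densely defined closed symmetric operator in a Hilbert space. A \emph{boundary triplet} $\{\cG,\Upsilon_0,\Upsilon_1\}$ for $S^*$ is a Hilbert space $\cG$ together with a linear surjection $(\Upsilon_0,\Upsilon_1):\dom S^*\to\cG\times\cG$ satisfying
\begin{equation}\label{absgreen}
 (S^*u,w)-(u,S^*w)=(\Upsilon_1u,\Upsilon_0w)-(\Upsilon_0u,\Upsilon_1w),\qquad u,w\in\dom S^*.
\end{equation}
The following facts can be found in \cite[Chapter~2]{BHS20}. The formula
\begin{equation}\label{ATheta}
 A_\Theta=S^*\upharpoonright\{u\in\dom S^*:(\Upsilon_0u,\Upsilon_1u)\in\Theta\}
\end{equation}
is a bijection between the self-adjoint relations $\Theta$ in $\cG$ and the self-adjoint extensions of $S$. For $\lambda$ in the resolvent set of $A_0=S^*\upharpoonright\ker\Upsilon_0$, the $\gamma$-field is $\gamma(\lambda)=(\Upsilon_0\upharpoonright\ker(S^*-\lambda))^{-1}$ and the Weyl function is $M(\lambda)=\Upsilon_1\gamma(\lambda)$. For nonreal $\lambda$ one has Krein's formula
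\begin{equation}\label{krein}
 (A_\Theta-\lambda)^{-1}=(A_0-\lambda)^{-1}+\gamma(\lambda)(\Theta-M(\lambda))^{-1}\gamma(\overline\lambda)^*.
\end{equation}
The next construction goes back to Vishik and Grubb \cite{V52,G68}; see also \cite{P04}. We include its short proof.

\begin{lemma}\label{abstract}
Let $A$ be a boundedly invertible self-adjoint extension of $S$, and let $\mathsf t:\dom A\to\cG$ be bounded and onto with kernel $\dom S$. For $u\in\dom S^*$ there is a unique $\Upsilon_0u\in\cG$ such that
\begin{equation}\label{dual}
 (u,Av)-(S^*u,v)=(\Upsilon_0u,\mathsf tv),\qquad v\in\dom A.
\end{equation}
With $\Upsilon_1=\mathsf tA^{-1}S^*$ one obtains a boundary triplet such that $A_0=A$ and $\gamma(0)=(\mathsf tA^{-1})^*$. Moreover,
\begin{equation}\label{weyl}
 \gamma(\lambda)=A(A-\lambda)^{-1}\gamma(0),\qquad M(\lambda)=\lambda\gamma(0)^*\gamma(\lambda).
\end{equation}
\end{lemma}

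\begin{proof}
The operator $\mathsf tA^{-1}$ is bounded and onto with kernel $\ran S$. Hence its adjoint $Z$ is an isomorphism of $\cG$ onto $\ker S^*$. Every $u\in\dom S^*$ can be written uniquely as $u=u_A+Z\varphi$ with $u_A\in\dom A$, and then $u_A=A^{-1}S^*u$. The left side of \eqref{dual} equals $(Z\varphi,Av)=(\varphi,\mathsf tv)$. Thus $(\Upsilon_0u,\Upsilon_1u)=(\varphi,\mathsf tu_A)$, and this map is onto. For $w=w_A+Z\psi$ the left side of \eqref{absgreen} is
\[
 (Au_A,Z\psi)-(Z\varphi,Aw_A)=(\mathsf tu_A,\psi)-(\varphi,\mathsf tw_A).
\]
Finally, $S^*u=\lambda u$ means $u_A=\lambda A^{-1}u$, which gives \eqref{weyl}.
\end{proof}

\section{Function spaces and local regularity}\label{sec3}

In this section we fix the function spaces and prove a regularity result above a Lipschitz graph. Afterwards we quote what is needed about smooth domains.

\subsection{Sobolev and Besov spaces}\label{sec31}
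We write $H^s=H^s(\R^n)$, and $\dot H^s(F)$ is the subspace of elements supported in a closed set $F$. For $u\in L^2(\R^n)$ let
\[
 [u]_j=\|\widehat u\|_{L^2(2^j\le|\xi|<2^{j+1})},\qquad j\in\N_0.
\]
For $r>0$ the Besov space $B^r=B^r_{2,\infty}(\R^n)$ is defined by $[u]_j=O(2^{-rj})$. The condition $[u]_j=o(2^{-rj})$ defines the subspace $b^r$, which is the closure of $\bigcap_sH^s$ in $B^r$. Both spaces are invariant under multiplication by test functions, and $H^r\subset b^r\subset B^r\subset H^s$ for $s<r$. For an integer $N>r$, Plancherel's theorem gives, as $h\to0$,
\begin{equation}\label{differences}
 \|(1-U_h)^Nu\|=O(|h|^r)\ \text{ if }u\in B^r,\qquad
 \|(1-U_h)^Nu\|=o(|h|^r)\ \text{ if }u\in b^r.
\end{equation}

The operator $P$ maps $H^s$ to $H^{s-2a}$ for all $s\in\R$. Off the diagonal its kernel is a real multiple of $|x-y|^{-n-2a}$, the multiple being zero for $a\in\N$. Fix a smooth function $p>0$ with $p(\xi)=|\xi|^{2a}$ for $|\xi|\ge1$. Since $P-p(D)$ maps each $H^s$ into every $H^t$, the pseudodifferential calculus shows that
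\begin{equation}\label{comm}
 [P,\chi]:H^s\to H^{s-2a+1},\qquad \chi\in C_c^\infty(\R^n),\ s\in\R.
\end{equation}

An \emph{epigraph} is a set of the form $\cO=\{x_n>\phi(x')\}$ in suitable orthonormal coordinates, where $\phi$ has a finite Lipschitz constant $L$. For $n=1$ it is a half-line. Its cone $\mathcal C=\{h:h_n>L|h'|\}$ satisfies $\overline\cO+\mathcal C\subset\cO$. We fix finitely many open sets $\cV_l$, epigraphs $\cO_l$ with cones $\mathcal C_l$, and real $\chi_l\in C_c^\infty(\cV_l)$ such that $\Omega\cap\cV_l=\cO_l\cap\cV_l$ and $\sum_l\chi_l=1$ near $\overline\Omega$. If $\cV_l\subset\Omega$, we take for $\cO_l$ a half-space containing $\overline\Omega$. Cutting off, translating along the cone, and mollifying shows that $C_c^\infty(\cO)$ is dense in $\dot H^s(\overline\cO)$ and that $C_c^\infty(\Omega)$ is dense in $\dot H^s(\overline\Omega)$.

\subsection{Regularity above a Lipschitz graph}
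We begin with a statement in one variable.

\begin{lemma}\label{onedim}
Let $\mathcal N$ be a separable Hilbert space, $k\in\N_0$, $s>\max\{0,k-\frac12\}$, and $V\in H^s(\R;\mathcal N)$. Put $V_+=1_{(0,\infty)}V$ and $E(R)=\int_{|\tau|>R}\|\widehat{V_+}(\tau)\|^2d\tau$. If $k\ge1$, assume that $\liminf_{R\to\infty}R^{2k-1}E(R)=0$. Then:
\begin{itemize}
\item[(i)] $V_+\in H^s(\R;\mathcal N)$ if $s<k+\frac12$;
\item[(ii)] $E(R)=O(R^{-2k-1}\log R)$ if $s=k+\frac12$;
\item[(iii)] $E(R)=O(R^{-2k-1})$ if $s>k+\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove (i)--(iii) under the hypothesis $V^{(q)}(0)=0$, $0\le q<k$, in place of the hypothesis on $E$. Then (i) is the classical theorem on extension by zero \cite[Chapter~1, Section~11]{LM72}, applied to the components of $V$ in an orthonormal basis. If $s\ge k+\frac12$, then $Y=V^{(k)}\in H^{1/2}(\R;\mathcal N)$ and $(V_+)^{(k)}=Y_+$. For $0<h<\frac12$,
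\[
 \|Y_+-U_hY_+\|^2\le\|Y-U_hY\|^2+\int_0^h\|Y(t)\|^2dt\le Ch+\int_0^h\|Y(t)\|^2dt .
\]
In case (iii) $Y$ is bounded, so the integral is $O(h)$. In case (ii) we split $Y$ at the frequency $1/h$. By the Cauchy--Schwarz inequality the low frequency part is pointwise bounded by $C\sqrt{\log(1/h)}$, and the other part has squared $L^2$-norm $O(h)$. So the integral is $O(h\log(1/h))$. For $h=1/R$ the function $|1-e^{-\ii h\tau}|$ is bounded below on $R\le|\tau|\le2R$. Plancherel's theorem and a dyadic summation now give (ii) and (iii).

It remains to show that the hypothesis on $E$ forces the derivatives to vanish. Write $V=V_0+V_1$, where $V_1$ is the Taylor polynomial of $V$ of degree $k-1$ at $0$, multiplied by a test function equal to $1$ near $0$. By the first part, $(V_0)_+\in H^{s'}$ for some $s'>k-\frac12$, so its Fourier transform has squared norm $o(R^{1-2k})$ on $|\tau|>R$. If $q<k$ were the first index with $V^{(q)}(0)\ne0$, the Fourier transform of $(V_1)_+$ would be $(\ii\tau)^{-q-1}V^{(q)}(0)+O(|\tau|^{-q-2})$. Then $E(R)\ge cR^{-2q-1}\ge cR^{1-2k}$ with $c>0$ for all large $R$, a contradiction.
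\end{proof}

We shall use the translation representation theorem \cite[Chapter~II]{LP67} in the following form. Let $U(t)$ be a strongly continuous unitary group in a separable Hilbert space $\mathcal H$. Let $\mathcal K$ be a closed subspace such that $U(t)\mathcal K\subset\mathcal K$ for $t\geq0$, $\bigcap_tU(t)\mathcal K=\{0\}$, and $\bigcup_tU(t)\mathcal K$ is dense. Then there are a Hilbert space $\mathcal N$ and a unitary map $W:\mathcal H\to L^2(\R;\mathcal N)$ which turns $U(t)$ into translation by $t$ and maps $\mathcal K$ onto $L^2((0,\infty);\mathcal N)$.

\begin{proposition}\label{local}
Let $\cO$ be an epigraph, $k\in\N_0$, and $s>\max\{0,k-\frac12\}$. Let $v\in\dot H^a(\overline\cO)$ satisfy $Pv=F$ in $\cO$ with $F\in H^{s-a}$. If $k\ge1$, assume that
\begin{equation}\label{liminf}
 \liminf_{R\to\infty}R^{2k-1}\int_{|\xi|>R}|\xi|^{2a}|\widehat v(\xi)|^2d\xi=0 .
\end{equation}
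Then:
\begin{itemize}
\item[(i)] $v\in H^{a+s}$ if $s<k+\frac12$;
\item[(ii)] $[v]_j=O(\sqrt j\,2^{-(a+s)j})$ if $s=k+\frac12$;
\item[(iii)] $v\in B^{a+k+1/2}$ if $s>k+\frac12$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal H$ be $H^a$ with the squared norm $\int p|\widehat g|^2d\xi$, and let $\mathcal K=\dot H^a(\overline\cO)$. The function
\[
 w=p(D)^{-1}\bigl(F+(p(D)-P)v\bigr)\in H^{a+s}
\]
satisfies $p(D)(w-v)=0$ in $\cO$. As $C_c^\infty(\cO)$ is dense in $\mathcal K$, this says that $v$ is the orthogonal projection of $w$ onto $\mathcal K$.

Fix a unit vector $\theta\in\mathcal C$. The group $U(t)=U_{t\theta}$ is unitary in $\mathcal H$. The sets $\overline\cO+t\theta$ decrease in $t$, have empty intersection, and contain any given compact set when $-t$ is large. So the representation theorem applies, and
\[
 Wv=1_{(0,\infty)}Ww .
\]
Since $W$ intertwines the two groups, it preserves their spectral measures. That is,
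\begin{equation}\label{spectral}
 \frac1{2\pi}\int_\R\Phi(\tau)\|\widehat{Wg}(\tau)\|^2d\tau=\int_{\R^n}\Phi(\theta\cdot\xi)\,p(\xi)|\widehat g(\xi)|^2d\xi
\end{equation}
for $g\in\mathcal H$ and Borel functions $\Phi\ge0$. Hence $V=Ww$ belongs to $H^s(\R;\mathcal N)$, and $E(R)=2\pi\int_{|\theta\cdot\xi|>R}p|\widehat v|^2d\xi$. By \eqref{liminf}, Lemma~\ref{onedim} applies. In case (i) it gives $\int|\theta\cdot\xi|^{2s}p|\widehat v|^2d\xi<\infty$, and in the other cases it bounds $E(R)$. The open cone $\mathcal C$ contains a basis of unit vectors $\theta_1,\dots,\theta_n$, and $|\xi|\le C\max_i|\theta_i\cdot\xi|$. Adding the estimates for these $n$ directions proves the assertions.
\end{proof}

\subsection{H\"ormander transmission spaces}
Here $\partial\Omega$ is of class $C^\infty$. For $\nu>-\frac12$ let $\cE_\nu$ be the space of all $u\in C^\infty(\Omega)$ for which $d^{-\nu}u$ is smooth up to the boundary in a collar of $\partial\Omega$. With the derivative $\partial_d$ along the interior normals we set
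\[
 \gamma_j^\nu u=\frac{\Gamma(\nu+j+1)}{j!}\,\partial_d^j(d^{-\nu}u)\big|_{\partial\Omega},\qquad u\in\cE_\nu .
\]
Any finite number of these traces can be prescribed arbitrarily in $C^\infty(\partial\Omega)$, and $\gamma_j^{\nu+1}=\gamma_{j+1}^\nu$ on $\cE_{\nu+1}$. The coefficients in \eqref{expansion} are $\gamma_j=\gamma_j^\mu$. Of the transmission spaces $H^{\nu(s)}(\overline\Omega)$ in \cite[Definition~1.8]{G15} we need only the following properties; see \cite[Propositions~1 and~4.1, Theorems~2, 4.2, and~5.1]{G15}.

\begin{proposition}\label{grubb}
Let $\nu>-\frac12$, $s\ge0$, and $s>\nu-\frac12$.
\begin{itemize}
\item[(i)] $H^{\nu(s)}(\overline\Omega)$ is a Banach space which is continuously embedded in $L^2(\Omega)$ and contains $\cE_\nu$ as a dense subspace.
\item[(ii)] If $N\in\N$ and $s>\nu+N-\frac12$, then $(\gamma^\nu_0,\dots,\gamma^\nu_{N-1})$ extends to a continuous surjection $H^{\nu(s)}(\overline\Omega)\to\prod_{j<N}H^{s-\nu-j-1/2}(\partial\Omega)$ with kernel $H^{(\nu+N)(s)}(\overline\Omega)$.
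\item[(iii)] If $a-\nu\in\N_0$, then $u\mapsto(Pu)|_\Omega$ maps $\cE_\nu$ into $C^\infty(\overline\Omega)$, and $H^{\nu(2a)}(\overline\Omega)$ continuously into $L^2(\Omega)$. Moreover, $H^{a(2a)}(\overline\Omega)$ is the set of all $u\in\dot H^a(\overline\Omega)$ with $(Pu)|_\Omega\in L^2(\Omega)$.
\end{itemize}
\end{proposition}

\section{Self-adjoint fractional Laplacians}\label{sec4}

\subsection{The minimal, maximal, and Dirichlet realizations on Lipschitz domains}
Let $a>0$. The \emph{maximal realization} $T$ in $L^2(\Omega)$ is
\[
 Tu=(Pu)|_\Omega,\qquad \dom T=\{u\in L^2(\Omega):(Pu)|_\Omega\in L^2(\Omega)\},
\]
and the \emph{minimal realization} $S$ is the closure of $T\upharpoonright C_c^\infty(\Omega)$. By the definition of $Pu$ as a distribution, $S^*=T$. The \emph{Dirichlet realization} $\AD$ is the Friedrichs extension of $S$. Its form domain is $\dot H^a(\overline\Omega)$, so $\dom\AD=\dom T\cap H^a$, and $\AD$ is positive with a compact inverse. For $u,w\in\dom T$ we write
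\[
 \uD=\AD^{-1}Tu,\qquad \fb(u,w)=(Tu,w)-(u,Tw).
\]

\begin{theorem}\label{thmA}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $a>0$, and let $m$ be as in \eqref{m}.
\begin{itemize}
\item[(i)] $S$ is self-adjoint if and only if $a\le\frac12$.
\item[(ii)] If $a>\frac12$, then
\begin{align*}
 \dom\AD&=\{u\in\dom T:u=o(d^{a-1})\}=\{u\in\dom T:u=O(d^a)\},\\
 \dom S&=\{u\in\dom T:u=o(d^{a+m-1})\}.
\end{align*}
\item[(iii)] If $a-\frac12\notin\N_0$, then $\dom S=\dot H^{2a}(\overline\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}
By (ii), in any boundary triplet for $T$ with $A_0=\AD$, the value $\Upsilon_0u$ encodes exactly the class of $u$ modulo $o(d^{a-1})$, and the pair $(\Upsilon_0u,\Upsilon_1u)$ its class modulo $o(d^{a+m-1})$. The exception in (iii) is necessary: if $a=m+\frac12$ and $\Omega$ is the unit ball, then $(1-|x|^2)_+^{a+m}$ lies in $\dom S$ but not in $H^{2a}$.
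\end{remark}

The proof requires three lemmas. The first one converts decay into smoothness.

\begin{lemma}\label{decay}
For $u\in\dom T$ and $j\in\N_0$ one has
\begin{equation}\label{decayest}
 [u]_j\le C2^{-2aj}\|Tu\|+C\sum_{i\ge1}2^{-2ai}\|u\|_{\Omega_{2^{i-j}}}.
\end{equation}
If $0<r<2a$, then $u\in B^r$ if and only if $u=O(d^{r-1/2})$, and $u\in b^r$ if and only if $u=o(d^{r-1/2})$.
\end{lemma}

\begin{proof}
Choose a test function $\eta$ supported in the open unit ball with $\widehat\eta\ne0$ on $\{|\xi|\le2\}$. Put $\omega=P\eta$ and $\eps=2^{-j}$. Then $|\omega(y)|\le C(1+|y|)^{-n-2a}$ and
\[
 [u]_j\le C\|\omega_\eps*u\|,\qquad \omega_\eps*u=\eps^{2a}\eta_\eps*Pu .
\]
On $\Omega\setminus\Omega_\eps$ the last function equals $\eps^{2a}\eta_\eps*Tu$, which gives the first term in \eqref{decayest}. If $x\notin\Omega\setminus\Omega_\eps$ and $x-\eps y\in\Omega$, then $x-\eps y\in\Omega_{\eps(1+|y|)}$. By Minkowski's inequality, the norm of $\omega_\eps*u$ over the set of these $x$ is at most $\int|\omega(y)|\,\|u\|_{\Omega_{\eps(1+|y|)}}dy$. Splitting into the regions $2^{i-1}\le1+|y|<2^i$ gives the second term.

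For $r<2a$, both ``if'' statements follow from \eqref{decayest}, the second by dominated convergence. For the converse we use the coordinates of $\cO_l$. For small $\eps$ we have $x_n-\phi(x')<c\eps$ on $\Omega_\eps\cap\supp\chi_l$. On this set $\chi_lu$ therefore coincides with $(1-U_{c\eps e_n})^N(\chi_lu)$, and \eqref{differences} applies.
\end{proof}

For $u\in\dom T$ we shall use the localization formula
\begin{equation}\label{localize}
 P(\chi_lu)=\chi_lTu+[P,\chi_l]u+g_l,\qquad \supp g_l\subset\supp\chi_l\setminus\cO_l,
\end{equation}
where $g_l=\chi_l(Pu-Tu)$. Let $X_0=\dom\AD$ and $X_k=\dom\AD\cap b^{a+k-1/2}$ for $1\le k\le m$.

\begin{lemma}\label{bootstrap}
The spaces $X_0,\dots,X_m$ are closed in $\dom T$, and $X_k\subset B^{a+k+1/2}$ for $k<m$. Every $u\in X_m$ satisfies
\begin{equation}\label{log}
 [\chi_lu]_j=O(\sqrt j\,2^{-2aj})\quad\text{for all }l,
\end{equation}
and $X_m\subset H^{2a}$ if $a\ne m+\frac12$.
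\end{lemma}

\begin{proof}
Let $u\in X_k$. If $k\ge1$, each $v=\chi_lu$ lies in $b^{a+k-1/2}$ and hence satisfies \eqref{liminf}. If $0<s\le a$ and $u\in H^{a+s-1}$, then by \eqref{comm} and \eqref{localize} we have $Pv=F$ in $\cO_l$ with $F\in H^{s-a}$.

We claim that $u\in H^{a+\min\{a,k\}}$. This is clear for $k=0$. For $k\ge1$ take $s=\min\{a,k\}$, which lies in $(k-\frac12,k]$ because $a>m-\frac12$. As $u\in H^{a+k-1}$, Proposition~\ref{local}~(i) gives the claim.

We may now apply Proposition~\ref{local} with $s=\min\{a,k+1\}$. If $k<m$, then $s>k+\frac12$ and we get $u\in B^{a+k+1/2}$. If $k=m$, then $s=a\le m+\frac12$, and parts (i) and (ii) give the assertions about $X_m$.

Finally, $X_0$ is closed. If $X_k$ is closed and $k<m$, the inclusion $X_k\subset B^{a+k+1/2}$ is continuous by the closed graph theorem. Hence $X_{k+1}=X_k\cap b^{a+k+1/2}$ is closed.
\end{proof}

\begin{lemma}\label{nojump}
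Let $u,w\in\dom T$. Then $\fb(u,w)=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $a>\frac12$, $u\in B^{a+1/2}$, and $w\in b^{a-1/2}$;
\item[(b)] $u$ satisfies \eqref{log}.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $l$, put $v=\chi_lu$, and choose $\eta\in C_c^\infty(\mathcal C_l)$ with integral $1$. For small $\eps$ we have $\eta_\eps^+*v\in C_c^\infty(\Omega)$, and so
\[
 (P(\eta_\eps^+*v),w)=(\eta_\eps^+*v,Tw)\to(\chi_lu,Tw).
\]
On the other hand, $\eta^-_\eps*g_l$ is supported in $\cV_l\setminus\cO_l$ and thus vanishes on $\Omega$. By \eqref{localize},
\[
 (P(\eta_\eps^-*v),w)\to(\chi_lTu,w)+([P,\chi_l]u,w).
\]
The convergence of the commutator term follows from \eqref{comm}. In case (a) we have $[P,\chi_l]u\in H^{1-a}$ and $w\in H^{a-1}$. In case (b) we have $u\in H^{2a-1}$, so that $[P,\chi_l]u\in L^2(\R^n)$.

The distribution $\sum_l[P,\chi_l]u=(1-\sum_l\chi_l)Pu$ vanishes near $\overline\Omega$. Hence the differences of the two limits add up to $\fb(u,w)$. Now $|\widehat\eta(-\xi)-\widehat\eta(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$. Taking $\eps=2^{-N}$ and using Plancherel's theorem, we find
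\[
 |\fb(u,w)|\le C\liminf_{N\to\infty}\sum_{j\ge1}2^{-|j-N|}c_j,\qquad c_j=2^{2aj}[w]_j\sum_l[\chi_lu]_j,
\]
since the frequencies $|\xi|<2$ contribute $O(2^{-N})$. In case (a), $c_j\to0$ and the right side vanishes. In case (b), $c_j\le C\sqrt j\,[w]_j$, so the sum over $j$ is at most $C\sqrt N\,y_N$ with $y_N=\sum_j2^{-|j-N|/2}[w]_j$. The sequence $(y_N)$ is square summable because $w\in L^2$. As $\sum_N1/N$ diverges, $\liminf\sqrt N\,y_N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The closed space $X_m$ contains $C_c^\infty(\Omega)$ and hence $\dom S$. Conversely, Lemmas~\ref{bootstrap} and~\ref{nojump}~(b) show that $X_m\subset\dom T^*=\dom S$. Thus
\[
 \dom S=X_m .
\]
For $a\le\frac12$ we have $m=0$, so $S=\AD$ is self-adjoint. Assertion (iii) follows from Lemma~\ref{bootstrap}, since $\dot H^{2a}(\overline\Omega)\subset\dom S$ by the density of test functions.

Let $a>\frac12$. Then $b^{a+m-1/2}\subset H^a$, and so $\dom S=\dom T\cap b^{a+m-1/2}$. Moreover,
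\[
 \dom\AD\subset\dom T\cap B^{a+1/2}\subset\dom T\cap b^{a-1/2}\subset\dom\AD^*=\dom\AD,
\]
where the first inclusion is Lemma~\ref{bootstrap} and the third is Lemma~\ref{nojump}~(a). The numbers $a\pm\frac12$ and $a+m-\frac12$ lie in $(0,2a)$, so Lemma~\ref{decay} yields (ii).

It remains to show that $S\ne T$ for $a>\frac12$. We use the Pohozaev multiplier, as in \cite{RS14}. Let $\AD u=\lambda u$ with $u\neq0$, so that $\lambda>0$. Since $u\in B^{a+1/2}\subset H^1$, the function $w=x\cdot\nabla u$ lies in $L^2(\Omega)$. Differentiating $P(u(t\,\cdot))=t^{2a}(Pu)(t\,\cdot)$ at $t=1$ gives $Pw=x\cdot\nabla Pu+2aPu$. Thus $w\in\dom T$ and $Tw=\lambda w+2a\lambda u$. Consequently $\fb(w,u)=2a\lambda\|u\|^2\ne0$, and $T$ is not symmetric.
\end{proof}

\subsection{Green's identity and the boundary triplet on smooth domains}
In this subsection $\partial\Omega$ is of class $C^\infty$ and $a>\frac12$. By Proposition~\ref{grubb}, $\cE_\mu\subset\dom T$. For $m=1$ the next identity is due to Grubb \cite{G18,G20}, who also showed that $B_{00}=0$ in that case.

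\begin{proposition}\label{green}
There are differential operators $B_{jk}$ on $\partial\Omega$, of order at most $2m-1-j-k$, such that
\begin{equation}\label{greenfull}
 \fb(u,v)=\sum_{j+k\le2m-1}(B_{jk}\gamma_ju,\gamma_kv)_{L^2(\partial\Omega)},\qquad u,v\in\cE_\mu .
\end{equation}
They are unique and satisfy $B_{jk}^*=-B_{kj}$, and $B_{jk}=(-1)^{m-1+k}$ for $j+k=2m-1$. If $n=1$, all other $B_{jk}$ vanish.
\end{proposition}

\begin{proof}
\emph{Step 1: Localization.} If $u$ and $v$ have disjoint supports, then $\fb(u,v)=0$ by the symmetry of the kernel of $P$. Hence $\fb(u,v)=\sum_l\fb(\chi_lu,\widetilde\chi_lv)$, where $\widetilde\chi_l\in C_c^\infty(\cV_l)$ equals $1$ near $\supp\chi_l$. Patches inside $\Omega$ contribute nothing. By the Leibniz rule, $\gamma_j(\chi_lu)-\chi_l\gamma_ju$ is a combination of the $\gamma_iu$, $i<j$, with smooth coefficients. For $n=1$ we take the $\chi_l$ constant near the endpoints, so that this difference vanishes. It therefore suffices to treat $u,v$ supported in one set $\cV_l$. We may assume that the graph function $\phi$ is smooth and compactly supported. Then $u$ and $v$ are products of $(x_n-\phi(x'))_+^\mu$ with test functions.

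\emph{Step 2: Reduction to one variable.} Let $\eta\in C_c^\infty(0,\infty)$ have integral $1$, and let $*$ now denote convolution in $x_n$ only. The functions $\eta_\eps^\pm*u$ are smooth. For small $\eps$ we have $\eta^+_\eps*u\in C_c^\infty(\Omega)$, so $(P(\eta^+_\eps*u),v)\to(u,Tv)$. Next, $Pu$ is bounded and continuous on $\Omega\cup\{\dist(\cdot,\supp u)>\delta\}$. For small $\delta>0$ this set contains $\Omega+he_n$ whenever $0\le h<\delta$. Hence $(P(\eta_\eps^-*u),v)\to(Tu,v)$. If $\widetilde u(x',\tau)$ denotes the Fourier transform in $x_n$, it follows that
\begin{equation}\label{jump}
 \fb(u,v)=\lim_{\eps\searrow0}\frac1{2\pi}\int_\R\bigl(\widehat\eta(-\eps\tau)-\widehat\eta(\eps\tau)\bigr)I(\tau)\,d\tau,
\end{equation}
where $I$ is the locally bounded function
\[
 I(\tau)=\bigl((\tau^2-\Delta_{x'})^a\widetilde u(\cdot,\tau),\widetilde v(\cdot,\tau)\bigr)_{L^2(\R^{n-1})}.
\]

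\emph{Step 3: Asymptotics of $I$.} Define test functions $u_j$, and likewise $v_j$, by the Taylor expansion $u\sim\sum_ju_j(x')(x_n-\phi(x'))_+^{\mu+j}/\Gamma(\mu+j+1)$. Then
\[
 e^{\ii\tau\phi}\,\widetilde u(\cdot,\tau)\sim\sum_{j\ge0}(\ii\tau)^{-\mu-j-1}u_j\quad\text{in }C_c^\infty(\R^{n-1})\text{ as }\tau\to\pm\infty,
\]
with the principal branch of the power. Put $g(\zeta)=(1+|\zeta|^2)^a$ and
\[
 \psi(x',y')=\phi(y')-\phi(x')-\nabla\phi(x')\cdot(y'-x').
\]
We use the stationary phase expansion for a pseudodifferential operator acting on an oscillating function; cf.\ \cite[\S18]{Sh01}. It states that $e^{\ii\tau\phi}(\tau^2-\Delta_{x'})^a(e^{-\ii\tau\phi}f)$ has, as $\tau\to\pm\infty$, the expansion
\[
 |\tau|^{2a}\sum_\alpha\frac{(\partial^\alpha g)(-\nabla\phi(x'))}{\alpha!\,(\ii\tau)^{|\alpha|}}\,
 \partial_{y'}^\alpha\bigl(e^{-\ii\tau\psi(x',y')}f(y')\bigr)\Big|_{y'=x'},
\]
locally uniformly in $x'$ and uniformly for $f$ in bounded sets of test functions. Since $\psi$ vanishes to second order at $y'=x'$, each factor $\ii\tau$ produced by differentiation uses up at least two derivatives. The expansion thus has the form $|\tau|^{2a}\sum_{q\ge0}(\ii\tau)^{-q}Q_qf$. Here $Q_q$ is a differential operator of order at most $q$ which does not depend on the sign of $\tau$, and $Q_0=(1+|\nabla\phi|^2)^a$. For $n=1$ one simply has $Q_0=1$ and $Q_q=0$ for $q\geq1$. Since $|\tau|^{2a-2\mu-2}=(-1)^{m-1}(\ii\tau)^{2m-2}$, we obtain
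\[
 I(\tau)\sim\sum_{j,k,q\geq0}(-1)^{m-1+k}(\ii\tau)^{2m-2-j-k-q}(Q_qu_j,v_k).
\]
So $I$ is the sum of a polynomial, a term $c\,(\ii\tau)^{-1}1_{\{|\tau|>1\}}$, and an integrable function. The polynomial does not contribute to \eqref{jump}, because $\eta$ vanishes near $0$. Neither does the integrable function, by dominated convergence. The remaining term contributes
\[
 \frac c\pi\int_0^\infty\eta(h)\int_\R\frac{\sin h\tau}{\tau}\,d\tau\,dh=c .
\]
Therefore
\begin{equation}\label{greenlocal}
 \fb(u,v)=\sum_{j+k+q=2m-1}(-1)^{m-1+k}(Q_qu_j,v_k)_{L^2(\R^{n-1})}.
\end{equation}

\emph{Step 4: Normal coordinates.} Parametrize the boundary by $x'$, and put $y=x_n-\phi(x')$ and $\vartheta=(1+|\nabla\phi|^2)^{1/2}$. The quotient $d/y$ and the nearest boundary point are smooth functions of $(x',y)$, equal to $\vartheta^{-1}$ and $x'$ at $y=0$. Expanding \eqref{expansion} in powers of $y$ gives $u_j=\sum_{i\le j}C_{ji}\gamma_iu$, with differential operators $C_{ji}$ of order at most $j-i$ and $C_{jj}=\vartheta^{-\mu-j}$. Inserting this into \eqref{greenlocal} and integrating by parts yields \eqref{greenfull} with the stated orders. For $j+k=2m-1$ the coefficient of $\gamma_ju\,\overline{\gamma_kv}$ is
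\[
 (-1)^{m-1+k}\vartheta^{2a-2\mu-2m+1}\,dx'=(-1)^{m-1+k}\vartheta\,dx',
\]
and $\vartheta\,dx'$ is the surface measure. For $n=1$ we have $u_j=\gamma_ju$, and there are no other terms. As the traces can be prescribed freely, the $B_{jk}$ are unique. The identity $\fb(u,v)=-\overline{\fb(v,u)}$ then gives $B_{jk}^*=-B_{kj}$.
\end{proof}

For $u\in\cE_\mu$ we define the Dirichlet and Neumann data $\sD u,\sN u\in C^\infty(\partial\Omega)^m$ by
\[
 (\sD u)_k=\gamma_ku,\qquad
 (\sN u)_k=\sum_{j=m}^{2m-1-k}B_{jk}\gamma_ju+\frac12\sum_{j=0}^{m-1}B_{jk}\gamma_ju,\qquad 0\le k<m .
\]
Since $B_{jk}^*=-B_{kj}$, formula \eqref{greenfull} becomes
\begin{equation}\label{greenDN}
 \fb(u,v)=(\sN u,\sD v)-(\sD u,\sN v),\qquad u,v\in\cE_\mu .
\end{equation}
With the Laplace--Beltrami operator $\Delta_{\partial\Omega}$, which is $0$ if $n=1$, we put
\[
 \cG_\pm=\prod_{k=0}^{m-1}H^{\pm(\mu+k+1/2)}(\partial\Omega),\qquad
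 \Lambda=\operatorname{diag}\bigl((1-\Delta_{\partial\Omega})^{(\mu+k+1/2)/2}\bigr)_{k=0}^{m-1}.
\]
Then $\Lambda^{\pm1}:\cG_\pm\to L^2(\partial\Omega)^m$ are isomorphisms.

\begin{theorem}\label{thmB}
Let $\Omega\subset\R^n$ be a bounded $C^\infty$-domain and let $a>\frac12$.
\begin{itemize}
\item[(i)] $\sN\upharpoonright\cE_a$ extends to a continuous surjection $\sN:\dom\AD\to\cG_+$ with kernel $\dom S$.
\item[(ii)] $\cE_\mu$ is dense in $\dom T$, and $\sD$ extends to a continuous surjection $\sD:\dom T\to\cG_-$ with kernel $\dom\AD$.
\item[(iii)] The mappings
\[
 \Upsilon_0u=\Lambda^{-1}\sD u,\qquad \Upsilon_1u=\Lambda\sN\uD
\]
form a boundary triplet $\{L^2(\partial\Omega)^m,\Upsilon_0,\Upsilon_1\}$ for $T=S^*$ with $A_0=\AD$.
\end{itemize}
In particular, \eqref{ATheta} describes all self-adjoint realizations of the restricted fractional Laplacian on $\Omega$.
\end{theorem}

\begin{proof}
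By Proposition~\ref{grubb} and the open mapping theorem, $\dom\AD=H^{a(2a)}(\overline\Omega)$ with equivalent norms, and $\cE_a$ is dense in this space. Since $2a>a+m-\frac12$, the map
\begin{equation}\label{upper}
 (\gamma_m,\dots,\gamma_{2m-1}):\dom\AD\to\prod_{j=m}^{2m-1}H^{a+m-j-1/2}(\partial\Omega)
\end{equation}
is a continuous surjection with kernel $H^{(a+m)(2a)}(\overline\Omega)$. This kernel contains $C_c^\infty(\Omega)$ and hence $\dom S$. By the closed graph theorem its norm is equivalent to the graph norm, so it is the closure of $\cE_{a+m}$ in $\dom T$. Theorem~\ref{thmA}~(ii) gives $\cE_{a+m}\subset\dom S$. Thus the kernel equals $\dom S$.

On $\cE_a$ the map $\sN$ is the composition of \eqref{upper} with the matrix $(B_{jk})_{j\ge m,\,k<m}$. In view of its order, $B_{jk}$ maps $H^{a+m-j-1/2}(\partial\Omega)$ to $H^{\mu+k+1/2}(\partial\Omega)$. After reversing the order of the indices $j$, the matrix is triangular with diagonal entries $\pm1$. So it is an isomorphism onto $\cG_+$, which proves (i).

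Now apply Lemma~\ref{abstract} with $A=\AD$ and $\mathsf t=\Lambda\sN$. For $u\in\cE_\mu$ and $v\in\cE_a$ we have $\sD v=0$, and \eqref{greenDN} gives
\[
 (u,\AD v)-(Tu,v)=(\sD u,\sN v)=(\Lambda^{-1}\sD u,\mathsf tv).
\]
By density this holds for all $v\in\dom\AD$. Hence the map $\Upsilon_0$ from \eqref{dual} coincides with $\Lambda^{-1}\sD$ on $\cE_\mu$. The closure of $\cE_\mu$ in $\dom T$ contains $\dom\AD=\ker\Upsilon_0$. Moreover, $\Upsilon_0$ induces an isomorphism of $\dom T/\dom\AD$ onto $L^2(\partial\Omega)^m$, and $\Upsilon_0\cE_\mu=C^\infty(\partial\Omega)^m$ is dense. So $\cE_\mu$ is dense in $\dom T$, and $\Lambda\Upsilon_0$ is the continuous extension of $\sD$. This proves (ii) and (iii).
\end{proof}

On an interval there is no need to pass from $u$ to $\uD$.

\begin{corollary}\label{interval}
Let $\Omega$ be a bounded interval and let $a>\frac12$. Then $S$ has defect numbers $(2m,2m)$, and
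\[
 \dom T=\cE_\mu+\dom S=H^{\mu(2a)}(\overline\Omega).
\]
Extend $\gamma_0,\dots,\gamma_{2m-1}$ to $\dom T$ by letting them vanish on $\dom S$. Then
\[
 \sD u=(\gamma_ku)_{k=0}^{m-1},\qquad \sN u=\bigl((-1)^{m-1+k}\gamma_{2m-1-k}u\bigr)_{k=0}^{m-1}
\]
form a boundary triplet $\{\C^{2m},\sD,\sN\}$ for $T$. The self-adjoint realizations are exactly those given by $\mathcal B\sD u=\mathcal A\sN u$, where $\mathcal A,\mathcal B\in\C^{2m\times2m}$, $\mathcal A\mathcal B^*=\mathcal B\mathcal A^*$, and $(\mathcal A\,|\,\mathcal B)$ has rank $2m$.
\end{corollary}

For $\frac12<a\le\frac32$ we have $\sD u=\Gamma(a)(d^{1-a}u)|_{\partial\Omega}$ and $\sN u=\Gamma(a+1)\partial_d(d^{1-a}u)|_{\partial\Omega}$. The case $a<1$ is thus \cite[Theorem~4.2]{BHM25}.

\begin{proof}[Proof of Corollary~\ref{interval}]
By Theorem~\ref{thmB} the defect numbers are $2m$, so $\dom S$ has finite codimension in $\dom T$. The space $\cE_\mu+\dom S$ is therefore closed as well as dense. By Proposition~\ref{grubb} it is contained in $H^{\mu(2a)}(\overline\Omega)\subset\dom T$. Theorem~\ref{thmA}~(ii) shows that $\cE_\mu\cap\dom S=\cE_{a+m}$, so the extended traces are well defined. Both sides of \eqref{greenDN} vanish if $u$ or $v$ lies in $\dom S$. Hence \eqref{greenDN} holds on $\dom T$, and $(\sD,\sN)$ is onto already on $\cE_\mu$. The last assertion is \eqref{ATheta} with the usual matrix description of self-adjoint relations in $\C^{2m}$.
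\end{proof}

\subsection{A boundary triplet on Lipschitz domains}
Let now $a\in(\frac12,1)$, and let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. We need the following facts from potential theory; see \cite{B99,CS98}. The kernel $G$ of $\AD^{-1}$ is symmetric, positive and continuous off the diagonal, and bounded by $C|x-y|^{2a-n}$. For $y,y_0\in\Omega$ and every $z\in\partial\Omega$, the quotient $G(x,y)/G(x,y_0)$ has a positive limit as $x\to z$. By Harnack's inequality it is bounded for $x$ near $\partial\Omega$ and $y$ in a compact subset of $\Omega$.

Fix $0\le f_0\in C_c^\infty(\Omega)$, $f_0\ne0$, and put $\varrho=\AD^{-1}f_0$. Then the Martin kernel
\[
 \mathsf M(y,z)=\lim_{x\to z}G(x,y)/\varrho(x)
\]
exists. If $u=\AD^{-1}f$ with $f\in C_c^\infty(\Omega)$, dominated convergence shows that $u/\varrho\in C(\overline\Omega)$, and we define
\begin{equation}\label{NLip}
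 \sN u=\frac u\varrho\Big|_{\partial\Omega}=\int_\Omega\mathsf M(y,\cdot)f(y)\,dy .
\end{equation}
By Theorem~\ref{thmA}~(ii) the measures $2^{(2a+1)j}\varrho^2\,1_{\Omega_{2^{-j}}}dx$ have bounded mass. We fix an infinite set $\mathcal J\subset\N$ along which they converge weakly on $\overline\Omega$. The limit $\sigma$ is a finite measure on $\partial\Omega$.

\begin{theorem}\label{thmC}
Let $a\in(\frac12,1)$ and let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain.
\begin{itemize}
\item[(i)] The trace \eqref{NLip} extends to a continuous map $\sN:\dom\AD\to L^2(\partial\Omega,\sigma)$ with dense range and kernel $\dom S$.
\item[(ii)] The Martin integral $K\varphi=\int_{\partial\Omega}\mathsf M(\cdot,z)\varphi(z)\,d\sigma(z)$ is a bounded injective operator from $L^2(\partial\Omega,\sigma)$ onto a dense subspace of $\ker T$.
\item[(iii)] Let $\Lambda=(K^*K)^{-1/2}$. The mappings
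\[
 \Upsilon_0u=\Lambda^{-1}\varphi,\qquad \Upsilon_1u=\Lambda\sN\uD,\qquad u=\uD+K\varphi,
\]
extend by continuity to a boundary triplet $\{L^2(\partial\Omega,\sigma),\Upsilon_0,\Upsilon_1\}$ for $T=S^*$ with $A_0=\AD$.
\end{itemize}
\end{theorem}

\begin{remark}
The function $\varphi$ is a weighted Dirichlet trace: by the relative Fatou theorem \cite{MR04} it is the nontangential limit of $K\varphi/K1$ at $\sigma$-almost every point. If $\Omega$ is smooth, then $\sigma$ is $(2a+1)^{-1}(\varrho/d^a)^2$ times the surface measure. We do not claim that $\sigma$ is absolutely continuous with respect to the surface measure on a general Lipschitz boundary.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $r=a+\frac12$ and $\delta=2a-r>0$. Theorem~\ref{thmA}~(ii) and the uniform boundedness principle give
\begin{equation}\label{strip}
 \|u\|_{\Omega_\eps}\le C\eps^r\|\AD u\|,\qquad u\in\dom\AD,\ \eps>0 .
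\end{equation}
For $u$ in the dense subspace $\AD^{-1}C_c^\infty(\Omega)$ and $\psi\in C(\overline\Omega)$, the definition of $\sigma$ yields
\begin{equation}\label{tracelimit}
 \|\sN u-\psi\|_{L^2(\sigma)}=\lim_{j\in\mathcal J}2^{rj}\|u-\psi\varrho\|_{\Omega_{2^{-j}}}.
\end{equation}
By \eqref{strip}, $\sN$ extends continuously to $\dom\AD$, and \eqref{tracelimit} remains true there. If $\psi\in C_c^\infty(\R^n)$, then $[P,\psi]$ maps $H^a$ into $H^{1-a}\subset L^2(\R^n)$, so multiplication by $\psi$ preserves $\dom\AD$. Now \eqref{tracelimit} shows that $\sN(\psi\varrho)=\psi|_{\partial\Omega}$. Hence $\sN$ has dense range. Taking $\psi=0$ and using Theorem~\ref{thmA}~(ii), we also get $\dom S\subset\ker\sN$.

Conversely, let $\sN u=0$ and $v=\chi_lu\in\dom\AD$. The sequences
\[
 \alpha_j=2^{rj}\|v\|_{\Omega_{2^{-j}}}\quad(j\in\mathbb Z),\qquad \beta_j=2^{rj}[v]_j\quad(j\in\N_0)
\]
are bounded, and \eqref{decayest} gives $\beta_j\le C2^{-\delta j}+C\sum_{i\ge1}2^{-\delta i}\alpha_{j-i}$. By \eqref{tracelimit}, $\alpha_{j+i}\le2^{ri}\alpha_j\to0$ along $j\in\mathcal J$ for each fixed $i\ge0$. It follows that
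\[
 \limsup_{j\in\mathcal J}\beta_{j+q}\le C2^{-\delta q},\qquad q\in\N,
\]
with $C$ independent of $q$. For $R=2^{j+q}$ we have
\[
 R\int_{|\xi|>R}|\xi|^{2a}|\widehat v|^2d\xi\le C\sum_{i\ge0}2^{-i}\beta_{j+q+i}^2,
\]
and the upper limit of the right side along $\mathcal J$ is at most $C2^{-2\delta q}$. As $q$ is arbitrary, \eqref{liminf} holds with $k=1$. By \eqref{localize} we can apply Proposition~\ref{local}~(i) with $s=a$, and obtain $v\in H^{2a}$. Hence $u\in\dot H^{2a}(\overline\Omega)=\dom S$. This proves (i).

By \eqref{NLip} and Fubini's theorem, $K=(\sN\AD^{-1})^*$. According to (i), $K$ is bounded and injective, and the closure of its range is $(\ran S)^\perp=\ker T$. This is (ii). In the polar decomposition $K=J\Lambda^{-1}$, the operator $J$ is therefore an isometry onto $\ker T$, and $\sN=K^*\AD=\Lambda^{-1}J^*\AD$. So $\mathsf t=\Lambda\sN=J^*\AD$ is bounded and onto with kernel $\dom S$. Lemma~\ref{abstract} yields a boundary triplet with $\gamma(0)=J$. For this triplet $\Upsilon_0K\varphi=\Lambda^{-1}\varphi$, and $\dom\AD+\ran K$ is dense in $\dom T$ by (ii). This proves (iii).
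\end{proof}

\subsection{The Weyl function and semibounded self-adjoint extensions}
We close with the spectral information provided by the abstract theory.

\begin{corollary}
For the triplets in Theorems~\ref{thmB} and~\ref{thmC}, the $\gamma$-field and the Weyl function are given by \eqref{weyl} with $A=\AD$. For a self-adjoint relation $\Theta$ the following hold:
\begin{itemize}
\item[(i)] $A_\Theta$ is nonnegative, respectively bounded from below, if and only if $\Theta$ is. The Krein--von Neumann extension is given by $\sN\uD=0$.
\item[(ii)] $A_\Theta$ has purely discrete spectrum if and only if $(\Theta-\ii)^{-1}$ is compact.
\end{itemize}
\end{corollary}

\begin{proof}
Both triplets come from Lemma~\ref{abstract}, so \eqref{weyl} holds and $M(0)=0$. Suppose that $A_0$ is the Friedrichs extension and has a positive lower bound. By \cite[Chapter~5]{BHS20}, $A_\Theta\ge0$ is then equivalent to $\Theta\ge M(0)$, and $A_{M(0)}$ is the Krein--von Neumann extension. If $A_0$ also has compact resolvent, then $A_\Theta$ is bounded from below exactly when $\Theta$ is. As $A_0=\AD$ has these properties, (i) follows.

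The operators $\gamma(\pm\ii)$ have bounded left inverses. By \eqref{krein}, $(A_\Theta-\ii)^{-1}$ is thus compact if and only if $(\Theta-M(\ii))^{-1}$ is. Since $M(\ii)$ is bounded, the resolvent identity gives (ii).
\end{proof}

Thus on an interval every self-adjoint realization is bounded from below and has discrete spectrum, for all $a>0$. On a smooth domain in dimension $n\ge2$ this is true if and only if $a\le\frac12$.

\end{document}
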